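\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A necessary and sufficient condition for the nonlinear stability of asymmetric coupled waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two interacting plane waves are studied in a pair of coupled nonlinear Schr\"odinger equations with arbitrary dispersion coefficients $P_j$, nonlinearity coefficients $Q_{jl}$ and group velocities. The linear modulational stability problem is solved for all wave numbers and any velocity mismatch. It is then proved that linear stability is not sufficient. If $P_1P_2Q_{12}Q_{21}<0$, a linearly stable pair is destabilized by an explosive three-wave resonance, and an exact solution departs from it like $1/|t|$. Consequently, a mutually coupled pair is nonlinearly stable against perturbations of every period if and only if $P_1P_2Q_{12}Q_{21}>0$ and an explicit Landau-type inequality holds. For unequal group velocities no parameter values are excepted. For equal group velocities an explicit set of measure zero is left out.
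\end{abstract}

\maketitle

The stability of two coupled wave trains is usually judged by the absence of modulational instability (MI) in the linearized coupled nonlinear Schr\"odinger (CNLS) equations. For general coefficients, Kourakis and Shukla \cite{KS} derived linear criteria at equal group velocities and discussed a velocity mismatch graphically. The linear problem with a mismatch has been analyzed in detail for the integrable Manakov systems \cite{FMMW,DLS,AB}. Critical counterflow velocities are known for binary condensates \cite{Law,Fil,Abad}, and the long-wave characteristics of general CNLS systems are treated in Ref.~\cite{BR}.

Condensates have $P_1P_2Q_{12}Q_{21}>0$. The opposite sign is also common, since two waves may have opposite dispersion \cite{SM}. The energy is then indefinite, and it is not clear that a pair free of MI is stable. Modes of opposite energy can grow together through a resonance. This is classical for oscillators and for truncated wave equations \cite{Cherry,CRS,CMS}, and a related radiative mechanism acts on solitons \cite{KPS}. Here we prove, for the full CNLS equations, that such growth occurs for every MI-free pair of this sign, apart from explicit exceptions at equal group velocities. This gives a necessary and sufficient nonlinear criterion.

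\paragraph{The model.}

We consider
\begin{equation}
i(\partial_t+v_j\partial_x)\psi_j+P_j\partial_x^2\psi_j
+\bigl(Q_{j1}|\psi_1|^2+Q_{j2}|\psi_2|^2\bigr)\psi_j=0,\qquad j=1,2,
\label{cnls}
\end{equation}
with real coefficients and $P_1P_2Q_{12}Q_{21}\ne0$. The plane-wave pair is $\Psi_j=\psi_{j0}\exp(it\sum_lQ_{jl}\psi_{l0}^2)$, with $\psi_{j0}>0$. Number the waves so that $|P_1|\le|P_2|$, and put
\[
G_{jl}=-2P_jQ_{jl}\psi_{l0}^2,\quad C=G_{12}G_{21},\quad \mu=\sqrt{|C|},\quad V=v_2-v_1,\quad m=|P_2/P_1| .
\]
Thus $C$ has the sign of $P_1P_2Q_{12}Q_{21}$. These quantities are unchanged by conjugating either field, by passing to a moving frame, and by rescaling $x$ and $t$ by a common factor. We may therefore take
\[
P_1=1,\qquad P_2=m\ge1,\qquad v_1=0,\qquad v_2=V .
\]
For $\phi_j=\psi_j/\Psi_j$ and $n_j=|\phi_j|^2-1$, Eqs.~(\ref{cnls}) become
\begin{equation}
i(\partial_t+v_j\partial_x)\phi_j+P_j\partial_x^2\phi_j+F_j\phi_j=0,\qquad F_j=-\frac{(Gn)_j}{2P_j}.
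\label{phi}
\end{equation}
With the weights $W_1=G_{21}$ and $W_2=G_{12}$, the matrix $W_jG_{jl}$ is symmetric.

For $L$-periodic fields, the distance to the plane-wave pair is
\[
d(\phi)=\inf_{\theta_1,\theta_2}\sum_j\|\phi_j-e^{i\theta_j}\|_{H^1(\mathbb R/L\mathbb Z)} .
\]
The pair is \emph{nonlinearly stable} if, for every $L$ and $\varepsilon>0$, all solutions with $d$ initially small enough satisfy $d<\varepsilon$ for all $t\ge0$. It is \emph{spectrally stable} if the linearized equations have no exponentially growing mode at any real wave number $K$.

Let $m_*\in(14,15)$ be the real root of $(m-1)^3=4m(3m-1)$. We call the parameters \emph{exceptional} if $V=0$, $C<0$, and one of the following holds:

(E1) $m=1$, and $G$ has a double eigenvalue or two equal rows;

(E2) $m>1$, and either $(m-1)G_{11}+2G_{21}=0$ or $m\in\{5,m_*\}$.

\medskip
\noindent\textbf{Theorem.} \emph{For non-exceptional parameters, and in particular whenever $v_1\ne v_2$, the pair is nonlinearly stable if and only if}
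\begin{equation}
\begin{gathered}
G_{11}>0,\qquad G_{22}>0,\qquad 0<C\le G_{11}G_{22},\\
|V|\le\max_{\mu/G_{22}\le u\le G_{11}/\mu}\Bigl(\sqrt{G_{11}-\mu u}+\sqrt{G_{22}-\mu/u}\Bigr).
\end{gathered}
\label{crit}
\end{equation}
\emph{More precisely, exactly one of the following occurs.}

(a) \emph{Condition (\ref{crit}) holds. Then, for each $L$, small perturbations obey $d(t)\le M_L\,d(0)$ for all $t$.}

(b) \emph{The pair is spectrally unstable. Then, for some $L$ and $\sigma'>0$, there is a solution with $d(t)\asymp e^{\sigma't}$ as $t\to-\infty$.}

(c) \emph{The pair is spectrally stable and $C<0$. Then, for some $L$, there is a solution with $d(t)\asymp1/|t|$ as $t\to-\infty$.}
\medskip

A solution as in (b) or (c) rules out stability, because it reaches a fixed positive distance from arbitrarily small data. Parts (a) and (b) use standard methods and hold for exceptional parameters too. The main new statement is (c).

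\paragraph{Linear stability analysis.}

Write $\phi_j=\sqrt{1+n_j}\,e^{i\vartheta_j}$ and $U_j=2P_j\partial_x\vartheta_j$. Dropping the index $j$, we have, up to cubic terms,
\begin{equation}
\begin{aligned}
n_t+vn_x+U_x&=-(nU)_x,\\
U_t+vU_x+(Gn)_x-P^2n_{xxx}&=-\bigl[\tfrac12U^2+P^2(nn_{xx}+\tfrac12n_x^2)\bigr]_x .
\end{aligned}
\label{hyd}
\end{equation}
The linear modes are $(n_j,U_j)=(N_j,X_jN_j)e^{iK(x-ct)}$, where
\begin{equation}
X_j=c-v_j,\qquad (X_j^2-P_j^2K^2)N_j=(GN)_j .
\label{pol}
\end{equation}
With $s=K^2$, this gives the dispersion relation of Ref.~\cite{KS},
\begin{equation}
f(c,s)\equiv D_1D_2-C=0,\qquad D_j=X_j^2-P_j^2s-G_{jj}.
\label{dr}
\end{equation}
Spectral stability means that all four roots $c$ are real for all $s\ge0$.

\medskip
\noindent\textbf{Proposition 1.} \emph{For $C>0$, spectral stability is equivalent to (\ref{crit}), and also to the existence of a real $c_0$ with}
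\begin{equation}
D_1(c_0,0)<0,\qquad D_2(c_0,0)<0,\qquad f(c_0,0)\ge0 .
\label{landau}
\end{equation}

\emph{Proof.} Condition (\ref{landau}) says that $-D_1\ge\mu u$ and $-D_2\ge\mu/u$ for some $u>0$, which is (\ref{crit}). If it holds and $s>0$, then $f(c_0,s)>0$, while $f=-C<0$ at both ends of the interval where $D_1,D_2<0$. Since $f>0$ for large $|c|$, there are four real roots.

Conversely, for large $s$ that interval contains $c=0$, where $f>0$, so it contains a root. If all roots stay real as $s$ decreases to $0$, then $D_1$ keeps its sign along each of them, because $D_1D_2=C$. This yields (\ref{landau}). $\square$

\medskip
This is the counterflow threshold of Refs.~\cite{Law,Fil,Abad}, written for general coefficients. For $C<0$ we use the polynomial
\[
h(c)=m^2D_1-D_2=m^2(c^2-G_{11})-(c-V)^2+G_{22}.
\]
If $m>1$, its minimum is $h_*=G_{22}-m^2G_{11}-m^2V^2/(m^2-1)$, attained at $c_*=-V/(m^2-1)$. Let $\mathcal Z$ be the set of real roots of the single quartic $f(c,0)$.

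\medskip
\noindent\textbf{Proposition 2.} \emph{For $C<0$, the pair is spectrally stable if and only if:}

(i) \emph{for $m=1$, $V=0$: the eigenvalues of $G$ are real and nonnegative;}

(ii) \emph{for $m=1$, $V\neq0$: $D_1$ takes both signs on $\mathcal Z$;}

(iii) \emph{for $m>1$, $h_*<2m\mu$: $\mathcal Z$ has points with $D_1>0$ on both sides of $c_*$;}

(iv) \emph{for $m>1$, $h_*>2m\mu$: $0<D_1<\mu/m$ at some point of $\mathcal Z$;}

(v) \emph{for $m>1$, $h_*=2m\mu$: $(c-c_*)(D_1-\mu/m)$ is $\ge0$ at some point of $\mathcal Z$ and $\le0$ at some point of $\mathcal Z$.}

\noindent\emph{For a spectrally stable pair in} (ii)--(v), \emph{the roots are simple for all $K\ne0$, except possibly at one value $|K|=K_b$ in case} (v).

\medskip
\emph{Proof.} In (i) the roots are $c^2=K^2+\lambda$, with $\lambda$ an eigenvalue of $G$. Otherwise $h$ is not constant, and (\ref{dr}) reads
\begin{equation}
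m^2D_1^2-h(c)D_1+\mu^2=0,\qquad s=c^2-G_{11}-D_1 .
\label{cover}
\end{equation}
The real curve $f=0$ is thus a double cover of the set $|h|\ge2m\mu$. On it, $D_1$ has the sign of $h$. Its unbounded part consists of two regular analytic arcs.

In (ii) and (iii) the arcs lie over two disjoint half-lines. In (iv) they are the graphs $D_1<\mu/m$ and $D_1>\mu/m$, and the first has the larger $s$. In (v) they are two graphs that cross only at $c_*$, distinguished by the sign of $(c-c_*)(D_1-\mu/m)$. Since $|D_1|\le|h|/m^2$, we have $s\to+\infty$ at both ends of each arc. In every case, the stated condition says that both arcs meet $s=0$.

If they do, each arc meets every level $s>0$ twice. This gives four distinct real roots, except possibly at the level of the crossing, where the roots are real by continuity. If an arc stays in $s>0$, it has a lowest point, near which $s$ is an analytic function of $c$ with a minimum $s_0>0$. For $s$ slightly below $s_0$, this function takes the value $s$ at a non-real $c$. $\square$

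\medskip
Case (c) of the Theorem therefore contains an open set of parameters. For example, $m=2$, $V=0$, $G_{11}=1$, $G_{22}=10$, $C=-1$ satisfies (iv) with a simple root, and this persists under small changes of all coefficients.

We record three more facts for $C<0$ and $(m,V)\ne(1,0)$. First, at large $|K|$ there are four branches
\begin{equation}
\Omega\equiv Kc=\Omega_j^\pm(K)=v_jK\pm P_jK^2+O(1),
\label{high}
\end{equation}
with $\Omega/K^2$ analytic in $1/K$. Indeed, for $m>1$ the limiting roots $c/K=\pm1,\pm m$ are simple, and $D_j=O(K^{-2})$ on the branches $\Omega_j^\pm$. For $m=1$ the limiting roots $c\mp K=0,V$ are simple.

Second, the discriminant $h^2-4m^2\mu^2$ of (\ref{cover}) is not the square of a polynomial, so $f(c,s)$ is irreducible. Hence
\begin{equation}
f(c,s)\ \hbox{and}\ f(c,4s)\ \hbox{have finitely many common zeros}.
\label{double}
\end{equation}

Third, let $g(c,K)$ be an irreducible factor of $f(c,K^2)$. Then $g(c,K)g(c,-K)$ is a polynomial in $(c,s)$ divisible by $f$. Therefore
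\begin{equation}
g\ \hbox{has degree at least two in $c$, and has a branch}\ c\sim\pm mK .
\label{factor}
\end{equation}

\paragraph{Stable pairs.}

We prove (a) by the energy--momentum method (cf.~\cite{Zh}). Take $c=c_0$ from (\ref{landau}), and let $\langle\cdot\rangle$ denote the spatial mean. The means $\langle n_j\rangle$ are conserved. So is the following combination of energy and momentum:
\[
\mathcal E=\sum_j|W_j|\Bigl\langle\frac{P_j^2n_{j,x}^2}{1+n_j}+(1+n_j)U_j^2-2X_jn_jU_j+n_j(Gn)_j\Bigr\rangle .
\]
Its quadratic part is
\[
\sum_j|W_j|\bigl\langle P_j^2n_{j,x}^2+(U_j-X_jn_j)^2\bigr\rangle+\sum_{j,l}|W_j|\,(G_{jl}-X_j^2\delta_{jl})\langle n_jn_l\rangle .
\]
The last matrix is symmetric, because $C>0$, and positive semidefinite by (\ref{landau}). The remainder is $O(d^3)$. For small $d$ we have $d^2\asymp\|n\|_{H^1}^2+\|U\|_{L^2}^2$, so the Poincar\'e inequality gives $\mathcal E+\sum_j\langle n_j\rangle^2\asymp d^2$. Local well-posedness in $H^1$ and continuity in time now give (a).

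\paragraph{Exponentially growing solutions.}

To construct unstable solutions we remove the zero mode, as in Ref.~\cite{FGL}. Put
\[
\phi_j=e^{i\theta_j(t)}(\alpha_j+y_j),\qquad\langle y_j\rangle=0,\qquad\alpha_j=(1-\langle|y_j|^2\rangle)^{1/2},
\]
so that $\langle n_j\rangle=0$ and $d\asymp\|y\|$. From now on the norm is that of $H^1$. Let $\Pi$ denote subtraction of the mean. Equations (\ref{phi}) become
\[
i(\partial_t+v_j\partial_x)y_j+P_j\partial_x^2y_j+\alpha_jF_j+\Pi(F_jy_j)-\dot\theta_jy_j=0,\qquad
\dot\theta_j=\mathrm{Re}\langle F_jy_j\rangle/\alpha_j .
\]
The remaining mean equation, $\dot\alpha_j=-\mathrm{Im}\langle F_jy_j\rangle$, follows from these. Regarding $y$ as a real four-vector, we obtain a closed system
\begin{equation}
\dot y=\mathcal Ay+\mathcal N(y),\qquad\mathcal N(y)=B(y,y)+O(\|y\|^3).
\label{red}
\end{equation}
Here $\mathcal N$ is analytic near $0$ in $H^1$ and commutes with translations, and $B$ is symmetric and bilinear.

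At wave number $K$, the operator $\mathcal A$ is unitarily equivalent to
\[
\mathcal A_K=-i\,\mathrm{diag}(v_jK\pm P_jK^2)+\hbox{a fixed matrix}.
\]
Its eigenvalues are $-iKc$, with $c$ a root of (\ref{dr}).

In case (b), choose $L$ so that some allowed $K\neq0$ is unstable. Let $\sigma\in(0,\infty)$ be the supremum of the growth rates over the allowed wave numbers. The Hermitian part of $\mathcal A_K$ is uniformly bounded, hence so is the strictly triangular part of its Schur form. The Dyson series in that part terminates, so $\|e^{t\mathcal A}\|\le M(1+t)^3e^{\sigma t}$ for $t\ge0$.

Take a linear mode $y_0(t)$ with growth rate $\sigma'>\sigma/2$. For $t$ sufficiently negative, the equation
\[
w(t)=\int_{-\infty}^te^{(t-t')\mathcal A}\mathcal N(y_0+w)\,dt'
\]
is solved by contraction in the class $\|w\|=O(e^{2\sigma't})$. Then $y=y_0+w$ proves (b).

\paragraph{Explosive triads.}

From now on $C<0$ and the pair is spectrally stable. Let $\mathcal C=-\mathcal C$ be the set of points $Z=(K,Kc)$ with $K\ne0$ and $f(c,K^2)=0$. A \emph{triad} consists of three points $Z_a=(K_a,\Omega_a)\in\mathcal C$ with $Z_1+Z_2+Z_3=0$. Choose real vectors $N^a\ne0$ satisfying (\ref{pol}), and define
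\begin{equation}
S_a=\frac1{K_a}\sum_jW_jX_j^a(N_j^a)^2,\qquad
\Gamma=\sum_jW_jN_j^1N_j^2N_j^3E_j ,
\label{SG}
\end{equation}
where $E_j=e_2(X_j^a)+P_j^2e_2(K_a)$ and $e_2(z_a)=z_1z_2+z_1z_3+z_2z_3$.

Since $\sum_aK_a=\sum_aK_aX_j^a=0$, we also have, with either sign,
\begin{equation}
E_j=e_2(X_j^a\pm P_jK_a).
\label{E}
\end{equation}
Taking $N^a=(1,G_{21}/D_2)$ gives
\begin{equation}
S_a=\frac{G_{21}\,\partial_cf}{2K_aD_2},
\label{S}
\end{equation}
which is nonzero at a simple root. We call a triad \emph{admissible} if:

(T1) $S_1,S_2,S_3$ have the same sign, and $\Gamma\ne0$;

(T2) none of the points $2Z_a$ and $Z_a-Z_{a'}$ lies on $\mathcal C$;

(T3) all $K_a$ lie in a lattice $\kappa\mathbb Z$, and the roots of (\ref{dr}) are simple for all nonzero $K\in\kappa\mathbb Z$;

(T4) if $m=1$, then $2|K_a|\ne|V|$ for each $a$.

\medskip
\noindent\textbf{Proposition 3.} \emph{If an admissible triad exists, then conclusion} (c) \emph{holds with $L=2\pi/\kappa$.}
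\medskip

The proof adapts the power--logarithm series of Kozlov and Furta \cite{KF}. As in Grenier's method \cite{Gr}, a high-order approximation compensates for a crude error estimate.

\emph{Step 1: the linear flow is bounded.} If $(m,V)\ne(1,0)$, the gaps between the diagonal entries of $\mathcal A_K$ tend to infinity with $|K|$. So $\mathcal A_K$ is diagonalized by a matrix that tends to the identity. If $(m,V)=(1,0)$, then $G$ has distinct real eigenvalues by (T3). Diagonalizing $G$ gives two scalar problems, to which the same argument applies. The finitely many remaining $\mathcal A_K$ are diagonalizable by (T3). All eigenvalues are imaginary, so $\|e^{t\mathcal A}\|\le M$ for all real $t$.

\emph{Step 2: the leading term.} Let $\mathcal Q$ be the space of real finite sums of harmonics $e^{i(Kx-\Omega t)}$ with constant vector coefficients, where $0\ne K\in\kappa\mathbb Z$ and $\Omega\in\mathbb R$. The Taylor terms of $\mathcal N$ preserve $\mathcal Q$. The operator $\mathcal L=\partial_t-\mathcal A$ is diagonalizable on each harmonic, so $\mathcal Q=\ker\mathcal L\oplus\mathrm{ran}\,\mathcal L$. Let $\mathsf P$ be the projection onto the kernel.

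Let $Y\in\ker\mathcal L$ consist of the three modes of the triad, with complex amplitudes $A_a$, and their conjugates. By (T2) and (T3), $\mathsf PB(Y,Y)$ contains only these modes. It can be computed in the variables $(n,U)$. Indeed, the linear part of this change of variables is invertible on each harmonic, and its quadratic part alters $B(Y,Y)$ only by an element of $\mathrm{ran}\,\mathcal L$.

Multiply the two equations (\ref{hyd}) by $W_jX_j^aN_j^a$ and $W_jN_j^a$, respectively, and sum over $j$. By the symmetry of $W_jG_{jl}$, this annihilates $\mathrm{ran}\,\mathcal L$ at the harmonic $Z_a$. On the mode $a$ itself it gives $2K_aS_a$.

Let $\{a,a',a''\}=\{1,2,3\}$. At the harmonic $Z_a$, the two right-hand sides of (\ref{hyd}) equal $-iK_aN_j^{a'}N_j^{a''}\bar A_{a'}\bar A_{a''}$ multiplied by
\[
X_j^{a'}+X_j^{a''}\qquad\hbox{and}\qquad X_j^{a'}X_j^{a''}+P_j^2e_2(K_a),
\]
respectively. Their weighted sum is $-iK_a\Gamma\bar A_{a'}\bar A_{a''}$. Thus the amplitudes of $\mathsf PB(Y,Y)$ are
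\[
-i\gamma_a\bar A_{a'}\bar A_{a''},\qquad\gamma_a=\Gamma/(2S_a).
\]
By (T1) the $\gamma_a$ are nonzero and have a common sign. The choice $A_a=i\,\mathrm{sgn}(\gamma_a)/\sqrt{\gamma_{a'}\gamma_{a''}}$ then gives a nonzero $Y_1\in\ker\mathcal L$ with
\begin{equation}
Y_1=\mathsf PB(Y_1,Y_1).
\label{ray}
\end{equation}

\emph{Step 3: a formal solution.} Put $\tau=-t$ and $\ell=\log\tau$. We seek $y=\sum_{k\ge1}\tau^{-k}Y_k$, where each $Y_k$ is a polynomial in $\ell$ with coefficients in $\mathcal Q$. Equation (\ref{red}) requires $\mathcal LY_2+Y_1=B(Y_1,Y_1)$, which determines $(1-\mathsf P)Y_2$ by (\ref{ray}). For $k\ge2$ it requires
\begin{equation}
\mathcal LY_{k+1}+(k-\partial_\ell)Y_k=2B(Y_1,Y_k)+R_k ,
\label{rec}
\end{equation}
where $R_k$ depends only on $Y_1,\dots,Y_{k-1}$.

The operator $\mathcal M=2\mathsf PB(Y_1,\cdot)$ on $\ker\mathcal L$ has finite rank. To see this, suppose that $Z$ and $Z\pm Z_a$ both lie on $\mathcal C$ for arbitrarily large $|K|$. Formula (\ref{high}) holds also for $(m,V)=(1,0)$. Comparing powers of $K$ in it gives $P_j=P_l$ and $2P_j|K_a|=|v_j-v_l|$ for some $j,l$. This contradicts $K_a\neq0$ or (T4).

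Suppose that $Y_1,\dots,Y_{k-1}$ and $(1-\mathsf P)Y_k$ are known. Applying $\mathsf P$ to (\ref{rec}) gives
\[
(k-\partial_\ell-\mathcal M)\,\mathsf PY_k=\hbox{a known polynomial in }\ell .
\]
The coefficients of this polynomial lie in a finite-dimensional $\mathcal M$-invariant space. For any matrix $T$, the operator $\partial_\ell+T$ maps vector polynomials onto vector polynomials, as one sees from the Jordan form. So $\mathsf PY_k$ can be found, and then (\ref{rec}) determines $(1-\mathsf P)Y_{k+1}$.

\emph{Step 4: an exact solution.} Let $y^J$ be the sum of the first $J\ge3$ terms. Its residual $\rho_J=\dot y^J-\mathcal Ay^J-\mathcal N(y^J)$ is $O(\tau^{-J-1/2})$. For large $\tau$ we have $\|y^J\|\le2\tau^{-1}\sup_t\|Y_1\|$. Hence $\mathcal N$ has Lipschitz constant at most $M'/\tau$ on the ball of radius $\tau^{1-J}$ about $y^J$, where $M'$ \emph{does not depend on $J$}. Fix $J\ge1+2MM'$, and consider the map
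\[
w\mapsto\int_{-\infty}^te^{(t-t')\mathcal A}\bigl[\mathcal N(y^J+w)-\mathcal N(y^J)-\rho_J\bigr]dt'
\]
on the unit ball of the norm $\sup_{\tau\ge\tau_0}\tau^{J-1}\|w\|$. Its Lipschitz constant is at most $MM'/(J-1)\le1/2$. The image of $0$ has norm $O(\tau_0^{-1/2})$. For large $\tau_0$ there is therefore a fixed point, and
\[
y=y^J+w=Y_1/|t|+o(1/|t|)
\]
solves (\ref{red}). By Step 1, $\|Y_1(t)\|$ is bounded above and below. $\square$

\medskip
It remains to find an admissible triad for all non-exceptional parameters. We look at high wave numbers, in three cases.

\paragraph{Unequal dispersion coefficients.}

Let $\Delta=m-1>0$. For large $r$ and $p+q=r$, take
\[
Z_1=(p,\Omega_1^+(p)),\qquad Z_2=(q,\Omega_1^+(q)),\qquad Z_3=-(r,\Omega_2^+(r)).
\]
The resonance condition has the form $p^2+q^2=mr^2+Vr+O(1)$, that is,
\begin{equation}
2pq=-r(\Delta r+V)+O(1).
\label{res}
\end{equation}
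Let $\xi_1>1$ and $\xi_2=1-\xi_1<0$ be the roots of $2\xi(\xi-1)=\Delta$. The implicit function theorem, in the variables $q/r$ and $1/r$, gives an analytic arc of exact triads with
\begin{equation}
K_a=\xi_ar+\frac{V}{4\xi_a-2}+O(1/r),\qquad a=1,2 .
\label{arc}
\end{equation}

\emph{Condition} (T1). Let $D_j^a$ be the value of $D_j$ at $Z_a$. Take $N^a=(1,G_{21}/D_2^a)$ for $a=1,2$, and $N^3=(G_{12}/D_1^3,1)$. Then $S_1,S_2\to G_{21}$ and $S_3\to-mG_{12}$. These have the same sign because $C<0$. Furthermore,
\[
\frac\Gamma C=\frac{E_1}{D_1^3}+\frac{G_{21}E_2}{D_2^1D_2^2}.
\]
The phase speeds are $c_a=K_a+G_{11}/(2K_a)+O(r^{-3})$ for $a=1,2$, and $c_3=mr+V+O(1/r)$. The minus sign in (\ref{E}) gives
\[
E_1=[(m+1)r+V]\frac{G_{11}r}{2pq}+O(r^{-2}),
\]
while $D_1^3=(\Delta r+V)[(m+1)r+V]+O(1)$.

For $E_2$ use the plus sign, and put $z_a=c_a-V+mK_a$. Then $z_3=O(1/r)$, so $E_2=z_1z_2+O(1)$. Also $D_2^a=-z_a(\Delta K_a+V)+O(1)$ for $a=1,2$. By (\ref{res}),
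\[
(\Delta p+V)(\Delta q+V)=(\Delta r+V)(V-\Delta^2r/2)+O(1).
\]
Combining these estimates, we obtain
\begin{equation}
\frac\Gamma C=-\frac{\Delta(\Delta G_{11}+2G_{21})\,r+2V(G_{21}-G_{11})}{(\Delta r+V)^2(\Delta^2r-2V)}+O(r^{-4}).
\label{Gam}
\end{equation}
If $\Delta G_{11}+2G_{21}\ne0$, then $\Gamma\ne0$ for large $r$. If it vanishes, then $G_{21}-G_{11}=(m+1)G_{21}/\Delta\ne0$, and the same conclusion holds provided $V\ne0$. The amplitude (\ref{Gam}) is of the type used by Zakharov and Schulman \cite{ZS} to test integrability.

\emph{Condition} (T2). By (\ref{double}), $2Z_a\notin\mathcal C$ for large $r$. For $Z_1-Z_2$ we have $\Omega/K^2\to(2m-1)^{-1/2}\in(0,1)$, so this point is not on $\mathcal C$. The remaining points are
\[
Z_a-Z_3=\bigl(K_a+r,\ K_a^2+mr^2+Vr+O(1)\bigr),\qquad a=1,2 .
\]
If one of them lies on $\mathcal C$ for arbitrarily large $r$, it lies on $\Omega_1^+$ or on $\Omega_2^+$.

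The first possibility requires $2K_a=\Delta r+V+O(1/r)$. By (\ref{arc}), this forces $\xi_a=2$, $m=5$ and $V/6=V/2$, so $V=0$.

The second requires $\Delta K_a+2mr+V=O(1/r)$. This forces $\xi_a=-2m/\Delta$, and hence $m=m_*$. If $V\ne0$, the constant terms also give $\Delta=2-4\xi_a$. Then $m=6+\sqrt{33}<12$, which is impossible. Thus both possibilities are confined to (E2).

\emph{Condition} (T3). We first show that the arc is not a straight line in the $(q,r)$ plane. If it were, each $K_a$ would be affine in $r$, and $\sum_aK_ac_a=0$ would be an identity between algebraic functions of $r$. By (\ref{factor}), we can continue it analytically so that $c_1$ returns to large $r$ on a branch $c_1\sim\pm mK_1$. The other two speeds return with $|c_a|\le(m+o(1))|K_a|$. This gives $\xi_1^2\le\xi_2^2+1$, which contradicts $\xi_1=1+|\xi_2|$.

In particular, $\chi=q/r$ is not constant. It can serve as a parameter on a subarc where (T1) and (T2) hold. Let $K_b$ be as in Proposition 2, or any positive number if there is no multiple root. The function $\varphi(\chi)=K_b/r$ is not affine, since the arc is not straight. So $\varphi''\ne0$ on some interval.

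For a large integer $J$, the second difference of $J\varphi(k/J)$ with respect to the integer $k$ is nonzero and $O(1/J)$ on that interval. Hence some $J\varphi(k/J)$ is not an integer. At $\chi=k/J$, put $\kappa=r/J$. Then $p,q,r\in\kappa\mathbb Z$ and $K_b\notin\kappa\mathbb Z$, which is (T3). Condition (T4) is void here.

\paragraph{Equal dispersion with a group velocity mismatch.}

Let $m=1$ and $V\neq0$. By Proposition 2, the roots are simple for all $K\ne0$. Take
\[
Z_1=(k,\Omega_1^+(k)),\qquad Z_2=-(k+q,\Omega_2^+(k+q)),\qquad Z_3=(q,qc(q)),
\]
where $c(q)$ is any of the four roots near $q=-V/2$. After division by $k$, the resonance condition reads $2q+V=O(1/k)$. For each root it has a solution $q\to-V/2$ that is analytic in $1/k$.

\emph{Condition} (T1). We may take
\[
N^1=\Bigl(1,-\frac{G_{21}}{2Vk}+O(k^{-2})\Bigr),\qquad N^2=\Bigl(\frac{G_{12}}{2Vk}+O(k^{-2}),1\Bigr).
\]
Then $S_1\to G_{21}$ and $S_2\to-G_{12}$, which have the same sign.

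The four roots at $q=-V/2$ form two adjacent pairs, one on each arc of Proposition 2. Within a pair, $D_2$ has a fixed sign and $\partial_cf$ changes sign. By (\ref{S}), exactly two roots give $S_3$ the sign of $S_1$.

Put $\beta=c(-V/2)-V/2$, and let $N$ be the limit of $N^3$. The plus sign in (\ref{E}) gives $E_1=2k(\beta+V)+O(1)$ and $E_2=2k(\beta-V)+O(1)$. Therefore
\[
\Gamma\to\frac CV\bigl[(\beta+V)N_1-(\beta-V)N_2\bigr].
\]
Equations (\ref{pol}) read $\beta(\beta+V)N_1=(GN)_1$ and $\beta(\beta-V)N_2=(GN)_2$. If the limit of $\Gamma$ vanishes, then $N$ is parallel to $(\beta-V,\beta+V)$ and $(GN)_1=(GN)_2$. This means
\[
(G_{11}-G_{21})(\beta-V)+(G_{12}-G_{22})(\beta+V)=0 .
\]
If this held for both roots, $G$ would have equal rows, and so $C=G_{11}G_{22}$. But Proposition 2(ii) requires a root with $D_1<0$ and a root with $D_2<0$ at $s=0$. Hence $G_{11},G_{22}>0$, which contradicts $C<0$. One of the two roots therefore satisfies (T1) for large $k$.

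\emph{Conditions} (T2)--(T4). The function $q(k)$ is not constant. Otherwise $Z_3$ would be fixed, and translation by $Z_3$ would map the branch of $Z_1$ into $\mathcal C$. By analytic continuation and (\ref{factor}), it would map two distinct branches through the origin to two branches through $Z_3$. This contradicts the simplicity of the root at $Z_3$.

Thus, for large $k$, (T4) holds, and (\ref{double}) gives $2Z_a\notin\mathcal C$. For $Z_1-Z_2$ we have $\Omega/K^2\to1/2$. For $Z_1-Z_3$ and $Z_3-Z_2$, the ratio $(\Omega-K^2)/K$ tends to $-V$ and $2V$, respectively, whereas on $\mathcal C$ its finite limits are $0$ and $V$. This proves (T2).

Finally, $q/k$ is continuous, is nonzero and tends to zero. It is therefore rational for arbitrarily large $k$, which gives (T3).

\paragraph{Equal dispersion and equal group velocities.}

Let $m=1$ and $V=0$, and exclude (E1). Then $G$ has eigenvalues $0\le\lambda_1<\lambda_2$, with real eigenvectors $R^1,R^2$. No component of these vectors vanishes, because $C\ne0$. The frequencies are $\pm\omega_i(K)$, with $\omega_i=|K|\sqrt{K^2+\lambda_i}$, and they are simple for $K\neq0$.

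The eigenvectors satisfy $\sum_jW_jR_j^1R_j^2=0$. Since $W_1W_2<0$, the two numbers $\nu_i=\sum_jW_j(R_j^i)^2$ have opposite signs.

Choose $i$ with $\lambda_i>0$ and $R_1^i\ne R_2^i$, and let $l$ be the other index. This is possible unless $R^2$ is parallel to $(1,1)$ and $\lambda_1=0$, in which case $G$ has equal rows. Take
\[
Z_1=(k,\omega_i(k)),\qquad Z_2=-(k+q,\omega_l(k+q)),\qquad Z_3=(q,\omega_i(q)).
\]
We have $\omega_i=K^2+\lambda_i/2+O(K^{-2})$ at large $K$. The implicit function theorem, in the variables $kq$ and $1/k$, gives exact triads with $4kq\to\lambda_i-\lambda_l\ne0$.

The signs of $S_1,S_2,S_3$ are those of $\nu_i,-\nu_l,\nu_i$, so they agree. By (\ref{E}), $E_1=E_2=\pm2k\sqrt{\lambda_i}+O(1)$. Orthogonality then gives
\[
\Gamma=E_1W_1R_1^iR_1^l(R_1^i-R_2^i)\ne0 ,
\]
which proves (T1).

For $2Z_1$, $2Z_2$ and $Z_1-Z_2$ we have $|\Omega|/K^2\to1/2$. The point $2Z_3$ is not on $\mathcal C$, since $\omega_i(2q)>2\omega_i(q)$ and $\omega_l(2q)/2\omega_i(q)\to\sqrt{\lambda_l/\lambda_i}\ne1$. For $Z_1-Z_3$ and $Z_3-Z_2$, the quantity $\Omega-K^2$ tends to $\lambda_i-\lambda_l/2$ and $\lambda_l-\lambda_i/2$, respectively. Neither limit equals $\lambda_1/2$ or $\lambda_2/2$. This proves (T2).

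Condition (T3) follows as before from $0\ne q/k\to0$, and (T4) is trivial. Together with Propositions 1 and 3, this completes the proof of the Theorem.

\paragraph{The exceptional parameters.}

The Theorem leaves open the nonlinear stability of spectrally stable exceptional pairs. In (E1), equal rows give the integrable mixed Manakov system. A double eigenvalue gives a Jordan block, so the linear flow is already unbounded. The values $m=5$ and $m=m_*$ arise only from checking (T2) to low order, and may be removable.

The other condition in (E2) contains a real degeneracy. For $V=0$, $G_{11}=2$, $G_{22}=2m$ and $G_{12}=-G_{21}=m-1$, the polynomial $f$ has the factor $(c-K)(c+mK)-(m+1)$. The triads (\ref{arc}) lie on this factor. On it, with $\eta=c-K$, we have
\[
N=\Bigl(1,\frac{\eta^2}{m+1}\Bigr),\qquad K=\frac1\eta-\frac{\eta}{m+1}.
\]
The relation $\sum_aK_a=0$ and Eq.~(\ref{E}) then give $E_2=(m+1)^3E_1/(\eta_1\eta_2\eta_3)^2$. Hence $\Gamma$ vanishes identically on these triads.

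\medskip
\emph{In conclusion}, the linear MI problem for two mutually coupled waves has been reduced to the roots of one quartic, and the nonlinear problem has been decided outside an explicit null set of parameters. When $P_1P_2Q_{12}Q_{21}>0$, linear and nonlinear stability coincide and are given by (\ref{crit}). When $P_1P_2Q_{12}Q_{21}<0$ and the group velocities differ, no pair is nonlinearly stable, although an open set of pairs is free of MI. For those pairs, suitable perturbations of size $\varepsilon$ reach a fixed size in a time of order $1/\varepsilon$. Localized perturbations on the line and one-way coupling ($Q_{12}Q_{21}=0$) have not been treated.

\begin{thebibliography}{99}

\bibitem{KS} I. Kourakis and P. K. Shukla, \emph{Modulational instability in asymmetric coupled wave functions}, arXiv:nlin/0510029.

\bibitem{FMMW} M. G. Forest, D. W. McLaughlin, D. J. Muraki and O. C. Wright, J. Nonlinear Sci. \textbf{10}, 291 (2000).

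\bibitem{DLS} A. Degasperis, S. Lombardo and M. Sommacal, \emph{Integrability and linear stability of nonlinear waves}, arXiv:1707.09536.

\bibitem{AB} J. Adriazola and G. Biondini, \emph{On the dispersionless limit of the Manakov system, its Riemann invariants, and the modulational stability of its counterpropagating plane waves}, arXiv:2609.26669.

\bibitem{Law} C. K. Law, C. M. Chan, P. T. Leung and M.-C. Chu, Phys. Rev. A \textbf{63}, 063612 (2001).

\bibitem{Fil} L. Yu. Kravchenko and D. V. Fil, \emph{Critical velocities in two-component superfluid Bose gases}, arXiv:0807.0726.

\bibitem{Abad} M. Abad, A. Recati, S. Stringari and F. Chevy, \emph{Counter-flow instability of a quantum mixture of two superfluids}, arXiv:1411.7560.

\bibitem{BR} T. J. Bridges and D. J. Ratliff, \emph{Nonlinear theory for coalescing characteristics in multiphase Whitham modulation theory}, arXiv:2005.01022.

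\bibitem{SM} D. D. J. M. Snee and Y.-P. Ma, \emph{Domain walls and vector solitons in the coupled nonlinear Schr\"odinger equation}, arXiv:2308.14743.

\bibitem{Cherry} T. M. Cherry, Trans. Cambridge Philos. Soc. \textbf{23}, 199 (1925).

\bibitem{CRS} B. Coppi, M. N. Rosenbluth and R. N. Sudan, Ann. Phys. (N.Y.) \textbf{55}, 207 (1969).

\bibitem{CMS} A. R. R. Casti, P. J. Morrison and E. A. Spiegel, \emph{Negative energy modes and gravitational instability of interpenetrating fluids}, arXiv:astro-ph/9807310.

\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky and A. Saxena, Phys. Rev. Lett. \textbf{114}, 214101 (2015).

\bibitem{Zh} P. E. Zhidkov, \emph{Korteweg--de Vries and Nonlinear Schr\"odinger Equations: Qualitative Theory}, Lecture Notes in Mathematics 1756 (Springer, 2001).

\bibitem{FGL} E. Faou, L. Gauckler and C. Lubich, Commun. Partial Differential Equations \textbf{38}, 1123 (2013).

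\bibitem{KF} V. V. Kozlov and S. D. Furta, \emph{Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations} (Springer, 2013).

\bibitem{Gr} E. Grenier, Commun. Pure Appl. Math. \textbf{53}, 1067 (2000).

\bibitem{ZS} V. E. Zakharov and E. I. Schulman, Physica D \textbf{4}, 270 (1982).

\end{thebibliography}

\end{document}
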